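\documentclass{article}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Isobar rescattering model with the third pion:\\ error bounds for the sigma}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We bound the error made by treating the third pion as a spectator when the sigma is produced in the three pion decay of a heavy meson. An exact sum rule turns the Khuri-Treiman equations into a contraction with an explicit constant. For a wide class of elastic phase shifts this proves existence, uniqueness and geometric convergence at the physical $B$ mass (all S and P waves) and at the physical $D$ mass (sigma alone).
\end{abstract}

\section{Introduction}

Dalitz plots for decays like $B^+\to\pi^+\pi^+\pi^-$ now hold so many events that the description of the two pion S wave is a central part of their analysis \cite{LHCb}. In the isobar model two pions rescatter while the third is a spectator. Schechter \cite{S} argued from chiral symmetry that a Breit-Wigner factor is unsuitable for the sigma, or $f_0(500)$. Following Achasov and Shestakov \cite{AS}, he used instead the rescattering factor of the K-matrix unitarized linear sigma model. That factor is tied to a toy model, it ignores the third particle, and its error is unknown.

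The first two shortcomings have standard remedies. The toy model can be replaced by the scalar form factor or the Omn\`es function \cite{O,GM,H24}. This is how a recent study of CP violation in $B$ decays proceeds, with spectator rescattering assumed to be negligible \cite{H26}. The third particle can be included through the Khuri-Treiman (KT) integral equations \cite{KT,BK,AP,AL}; see \cite{W} for a recent application.

What is known about the solutions of these equations for heavy mesons is numerical. Niecknig and Kubis \cite{NK} found that the usual iteration fails for $D^+\to K^-\pi^+\pi^+$ and inverted a discretized kernel instead. Gasser and Rusetsky \cite{GR} also stress that convergence is not guaranteed. Stamen {\it et al} \cite{St} surveyed the size of the spectator effect for the rho, and state that it disappears at infinite decay mass. We know of no proved criterion for convergence at a physical heavy meson mass, and of no bound on the error of the isobar model.

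How much can the third pion change the rescattering factor? We shall show that two body unitarity limits the change. The limit is set by one number $q$, which is of order $1/M^2$ for a parent of mass $M$ and which we bound explicitly. When $q<1$ the KT solution exists and is unique, and $n$ rescatterings with the third pion reproduce it with relative error at most $2q^{n+1}/\sqrt{1-q^2}$.

\section{Chiral symmetry}

Chiral symmetry enters the rescattering through the phase shift $\delta(s)$. Let $m$ be the pion mass, $\beta=\sqrt{1-4m^2/s}$, and $m_0>2m$ the bare sigma mass. The factor of Ref.~\cite{S} is proportional to $e^{i\delta}\cos\delta/(m_0^2-s)$, with
\begin{equation}
\tan\delta=\frac{\beta\,(m_0^2-m^2)}{32\pi F_\pi^2}\Big[-10+4X+\frac{6}{1-v}\Big],
\end{equation}
where
\[
v=\frac{s-m^2}{m_0^2-m^2},\qquad
X=\frac{m_0^2-m^2}{s-4m^2}\ln\Big(1+\frac{s-4m^2}{m_0^2}\Big).
\]
From $x/(1+x/2)\le\ln(1+x)\le x$ we get $1-v\le X<1$. The bracket is therefore at least $2v$ for $v<1$ and is negative for $v>1$. So this phase never leaves the interval $[0,\pi]$.

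This is the property of the model which we keep. We consider any H\"older continuous phase which vanishes for $s\le4m^2$, is constant for $s\ge\Lambda$, and is of one of two types:
\begin{equation}
\begin{array}{lll}
\mbox{resonant:}& 0\le\delta\le\pi,&\delta(\Lambda)=\pi,\\
\mbox{repulsive:}& -\pi\le\delta\le0,&\delta(\Lambda)=0.
\end{array}
\label{types}
\end{equation}
The sigma and rho channels are taken to be resonant, and the isospin two channel repulsive. Guiding the phases to $\pi$ or $0$ above the elastic region is common practice \cite{GR}. The low energy phase, with its chiral threshold behavior, is left untouched.

Put $J=[4m^2,\Lambda]$ and
\begin{equation}
C[f](s)=\frac1\pi\int_J\frac{f(s')\,ds'}{s'-s}.
\end{equation}
On the two edges of $J$ this equals $H[f]\pm if$, where $H$ is the principal value integral. We normalize the Omn\`es function at infinity:
\begin{equation}
\Omega(s)=(\Lambda-s)^{-\delta(\Lambda)/\pi}\exp C[\delta](s).
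\label{omnes}
\end{equation}
It is analytic and nonzero off $J$, with H\"older continuous, nonzero boundary values $|\Omega|e^{\pm i\delta}$ \cite{O}. At infinity $\Omega\sim-1/s$ in the resonant case and $\Omega\to1$ in the repulsive case. For the sigma, $\Omega$ has the same phase as the K-matrix factor but not its left hand singularities. It will be our zeroth approximation.

\section{Pion pion scattering}

Consider first a pion pair whose partial wave is $F+h$. Here $h$ is a given function, which will later describe the third pion, and $F$ carries the right hand cut. Elastic unitarity has the standard solution \cite{O}
\begin{equation}
F=\Omega\,\big(p+C[Nh]\big),\qquad N=\frac{\sin\delta}{|\Omega|},
\label{MO}
\end{equation}
with $p$ a polynomial. Taking boundary values gives $F(s\pm i0)+h=e^{\pm i\delta}b$, where
\begin{equation}
b=p\,|\Omega|+Uh,\qquad Uh\equiv h\cos\delta+|\Omega|\,H[Nh].
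\label{U}
\end{equation}
The discontinuity of $F$ is thus $2ib\sin\delta$. By Cauchy's theorem,
\begin{equation}
F=C[b\sin\delta]+\big(\mbox{polynomial part of }p\,\Omega\mbox{ at infinity}\big).
\label{disp}
\end{equation}

The operator $U$ sums all the rescatterings within the pair. It looks as if it could be large near a resonance. However, let us measure functions on $J$ with the norm
\begin{equation}
\|f\|^2=\frac1\pi\int_J|N|\,|f|^2\,ds .
\end{equation}
Take $p=\alpha$ to be a real constant, with $\alpha=0$ in the repulsive case, and take $h$ real and smooth. Define $G=\Omega\,(\alpha+C[Nh])^2$ and $a=\alpha+H[Nh]$. Since $b=|\Omega|a+h\cos\delta$ and $|\Omega|N=\sin\delta$,
\begin{equation}
{\rm Im}\,G(s+i0)=|\Omega|\big[(a^2-N^2h^2)\sin\delta+2aNh\cos\delta\big]=N(b^2-h^2).
\end{equation}
The function $G$ is real analytic off $J$, continuous up to $J$, and equal to $-\alpha^2/s+O(s^{-2})$ at infinity. Hence $G=C[N(b^2-h^2)]$. Comparing the $1/s$ terms, and using that $N$ has one sign, we obtain the sum rule
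\begin{equation}
\big\|\,\alpha|\Omega|+Uh\,\big\|^2=|\alpha|^2+\|h\|^2 .
\label{sumrule}
\end{equation}
It extends to complex $\alpha$ and $h$ because $U$ is real. It extends to all $h$ of finite norm because $N$ and $|\Omega|$ are bounded and $H$ is continuous on $L^2$.

Thus {\it $U$ preserves the norm, however strong the interaction.} In the resonant case, moreover, $\|\Omega\|=1$ and every $Uh$ is orthogonal to $|\Omega|$. Mathematically, Eq.~(\ref{sumrule}) is a form of the known unitarity of the singular integral operator which diagonalizes a rank one perturbation \cite{Clark}. What is new here is its use in the three body problem.

We shall need two numbers for each channel. The first is
\begin{equation}
\Delta=\|1\|\,\|\Omega\| .
\end{equation}
In the resonant case $\Omega=C[\,|\Omega|\sin\delta\,]$, and $|\Omega|\sin\delta/\pi$ is a probability density. Call its moments $\mu_k$. Then $1/\Omega=\mu_1-s-C[N]$, and the $1/s$ term of this identity gives $\Delta^2=\mu_2-\mu_1^2$. Expanding $\ln(-s\Omega)$ from Eq.~(\ref{omnes}) gives
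\[
\mu_1=\Lambda-\frac1\pi\int_J\delta\,ds,\qquad
\mu_2-\frac{\mu_1^2}{2}=\frac{\Lambda^2}{2}-\frac1\pi\int_J s\,\delta\,ds,
\]
and therefore
\begin{equation}
\Delta^2=\frac1{\pi^2}\iint_{s<s'}\delta(s)\,\big[\pi-\delta(s')\big]\,ds\,ds'.
\label{Delta}
\end{equation}
Extending the integral to all of $J\times J$ shows that $\Delta\le(\Lambda-4m^2)/2$. If $\delta$ is nondecreasing the integrand is at most $\pi^2/4$, so that
\begin{equation}
\Delta\le(\Lambda-4m^2)/\sqrt8 .
\label{Deltamax}
\end{equation}
In the repulsive case the $1/s$ terms of $\Omega$ and $1/\Omega$ give $\|\Omega\|^2=\|1\|^2=\Delta=\pi^{-1}\int_J|\delta|\,ds$.

The second number is any upper bound $\omega$ for the probability density $|\Omega\sin\delta|/(\pi\|\Omega\|^2)$. For a resonant phase it follows from how fast the phase rises. Suppose that
\begin{equation}
\delta(s')-\delta(s)\le\pi\sqrt{(s'-s)/w}\qquad\mbox{for all }s'>s,
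\label{rise}
\end{equation}
which allows square root thresholds. On $J$, Eq.~(\ref{omnes}) can be written as
\[
\ln|\Omega(s)|=\lim_{\epsilon\to0}\Big\{-\ln\epsilon-\int_\epsilon^\infty
\Big[1-\frac{\delta(s+y)-\delta(s-y)}{\pi}\Big]\frac{dy}{y}\Big\}.
\]
The square bracket is at least $\max(0,1-\sqrt{2y/w})$. Hence $|\Omega|\le2e^2/w$, and we may take
\begin{equation}
\omega=\frac{2e^2}{\pi w}.
\label{omega}
\end{equation}

\section{Rescattering}

Now let a spinless meson of mass $M$ decay to three pions with total isospin one. Put $\Sigma=s+t+u=M^2+3m^2$. With S and P wave isobars the amplitude is
\begin{equation}
F_0(s)+(s-u)F_1(t)+(s-t)F_1(u)+F_2(t)+F_2(u)-\tfrac23F_2(s).
\end{equation}
The KT equations \cite{AL} say that each $F_I$ has the form (\ref{MO}), with
\begin{align}
h_0&=\big\langle\tfrac23F_0+\tfrac43(s-u')F_1+\tfrac{20}9F_2\big\rangle,\nonumber\\
h_1&=\frac3\kappa\big\langle z\,[F_0+(s-u')F_1-\tfrac53F_2]\big\rangle,\label{KT}\\
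h_2&=\big\langle F_0-(s-u')F_1+\tfrac13F_2\big\rangle .\nonumber
\end{align}
The brackets denote the average over $-1\le z\le1$. The $F_I$ are evaluated at $t'=(\Sigma-s+\kappa z)/2$, while $u'=\Sigma-s-t'$ and
\[
\kappa^2=\beta^2\,[(M-m)^2-s]\,[(M+m)^2-s].
\]
The end points $t_\pm(s)=(\Sigma-s\pm\kappa)/2$ are the edges of the Dalitz plot. Until the last section we assume that the parent is heavy, in the sense that
\begin{equation}
\Lambda<s_*\equiv(M^2-m^2)/2 .
\label{heavy}
\end{equation}
For $s<s_*$ the prescription $M^2+i0$ simply places $t'$ on the upper edge of the real axis \cite{BK,GR}.

Inserting Eq.~(\ref{disp}) in the averages produces the kernels
\begin{equation}
P_0(s,t)=\Big\langle\frac1{t-t'-i0}\Big\rangle,\qquad
P_1(s,t)=\Big\langle\frac z{t-t'-i0}\Big\rangle .
\end{equation}
We seek solutions whose discontinuities lie in $L^r(J)$ for some $r>1$. The next section shows that $P_0$ and $P_1/\kappa$ are only logarithmically singular. So for any such solution the $h_I$ are bounded and the $b_I$ have finite norm.

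Consider first the sigma alone, dropping $F_1$ and $F_2$, with a constant production factor $p=\alpha$. The problem becomes
\begin{equation}
b=\alpha|\Omega|+UKb,\qquad
(Kb)(s)=\frac{2}{3\pi}\int_JP_0(s,t)\,b(t)\sin\delta(t)\,dt .
\label{beq}
\end{equation}
Since $\sin^2\delta=N\cdot|\Omega|\sin\delta$, the Schwarz inequality gives $\|Kb\|\le q\|b\|$, where
\begin{equation}
q^2=\frac{4}{9\pi^2}\int_J ds\int_J dt\;\sin\delta(s)\,\sin\delta(t)\,
\frac{|\Omega(t)|}{|\Omega(s)|}\,|P_0(s,t)|^2 .
\label{q}
\end{equation}
By the sum rule, $UK$ obeys the same bound. Suppose that $q<1$. Then $UK$ is a contraction and Eq.~(\ref{beq}) has exactly one solution. Using the sum rule again, $\|b\|^2=|\alpha|^2+\|Kb\|^2\le|\alpha|^2+q^2\|b\|^2$. Therefore
\begin{equation}
\|b\|\le\frac{|\alpha|}{\sqrt{1-q^2}},\qquad
\big\|\,b-\alpha|\Omega|\,\big\|=\|Kb\|\le\frac{|\alpha|\,q}{\sqrt{1-q^2}} .
\label{bbound}
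\end{equation}

Define the successive rescattering factors by
\begin{equation}
F^{(0)}=\alpha\,\Omega,\qquad
F^{(n+1)}(s)=\Omega(s)\Big[\alpha+\frac{2}{3\pi}\int_J
\frac{\sin\delta(s')\,\langle F^{(n)}\rangle(s')}{|\Omega(s')|\,(s'-s)}\,ds'\Big].
\label{iter}
\end{equation}
By induction $F-F^{(n)}=\Omega\,C[Ng]$ with $g=K(UK)^nb$, and $\|g\|\le q^{n+1}\|b\|$. On the upper edge of $J$ this difference equals $e^{i\delta}Ug-g$, whose norm is at most $2\|g\|$. We have proved our main result.

\medskip
{\it For any resonant phase and any mass obeying Eq.~(\ref{heavy}) with $q<1$, the KT equation for the sigma has a unique solution $F$, and}
\begin{equation}
\frac{\|F-F^{(n)}\|}{\|F^{(0)}\|}\le\frac{2\,q^{\,n+1}}{\sqrt{1-q^2}},\qquad n=0,1,2,\dots
\label{main}
\end{equation}

The case $n=0$ bounds the error of the isobar model. The weight in the norm does not hide large errors elsewhere. Indeed $F-F^{(n)}=C[\sin\delta\;Ug]$, the boundary value of $C$ has norm 2 on $L^2(\mathbb R)$, and $\sin^2\delta\le\pi\omega N$. Hence
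\begin{equation}
\int_{-\infty}^{\infty}\big|F-F^{(n)}\big|^2ds\le
4\pi^2\omega\,|\alpha|^2\,\frac{q^{2n+2}}{1-q^2},
\end{equation}
which covers the whole Dalitz plot.

\section{Heavy mesons}

To use Eq.~(\ref{main}) we need to know that $q<1$ for real mesons. We now bound it in terms of $\Delta$, $\omega$ and the distance
\begin{equation}
\tau=t_+(\Lambda)-\Lambda ,
\end{equation}
which is of order $M^2$.

The Dalitz region $stu\ge m^2(M^2-m^2)^2$ is convex and symmetric. Its boundary contains the points $(s,t)=(4m^2,s_*)$, $(s_*,s_*)$ and $(s_*,4m^2)$. So on $4m^2\le s\le s_*$ the edge $t_+$ is concave and at least $s_*$, while $t_-$ decreases from $s_*$ to $4m^2$. In particular $\tau>0$. Let $s_1=t_-(\Lambda)$. By symmetry $t_-(s_1)=\Lambda$, and so $t_+(s_1)=\Sigma-s_1-\Lambda=t_+(\Lambda)$.

For $s,t\in J$ put $x=t_+(s)-t$ and $y=t_-(s)-t$. If $s\le s_1$, then $y\ge0$ and $x+y=\Sigma-s-2t\ge\tau$. If $s_1\le s\le\Lambda$, concavity gives $x\ge\tau$. In either case,
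\begin{equation}
x+y\ge\tau\ \mbox{ when }y\ge0,\qquad x\ge\tau\ \mbox{ when }y<0 .
\label{geom}
\end{equation}
We claim that, with $\ln_+=\max(\ln,0)$,
\begin{equation}
|P_0(s,t)|\le\varphi(s,t)\equiv\frac1\tau\Big[\pi^2+\ln_+^2\frac{\tau}{|y|}\Big]^{1/2}.
\label{P0}
\end{equation}

For $y<0$ one has $|P_0|^2=[\pi^2+\ln^2(x/|y|)]/(x+|y|)^2$. This decreases with $x$, because $(1+1/\xi)\ln\xi\le\pi^2+\ln^2\xi$ for all $\xi>0$. We may thus set $x=\tau$. The claim is then immediate for $|y|\le\tau$. For $|y|>\tau$ it follows from $\ln(|y|/\tau)\le|y|/\tau$.

For $y>0$ one has $|P_0|=\int_0^1d\theta/[y+\theta(x-y)]$, which also decreases with $x$. If $\eta=y/\tau\ge1/2$, it is at most $1/y\le2/\tau$. If $\eta<1/2$, setting $x=\tau-y$ gives
\[
\tau|P_0|\le f(\eta)=\frac{1}{1-2\eta}\ln\frac{1-\eta}{\eta}.
\]
The function $f$ decreases on $(0,1/2)$, and $f(0.1)<\pi$. For $\eta<0.1$ we have $f^2-\ln^2\eta\le4\eta\ln^2\eta/0.64<\pi^2$, since $\eta\ln^2\eta\le4/e^2$. This proves Eq.~(\ref{P0}).

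Now average $\varphi^2$ over $t$ with a probability density bounded by $\omega$. We may assume $2\omega\tau\ge1$, increasing $\omega$ if necessary. The average is largest when the density equals $\omega$ on $|y|\le1/(2\omega)$. It is therefore at most $\Phi^2$, where
\begin{equation}
\Phi=\frac1\tau\Big[\pi^2+1+\big(1+\ln2\omega\tau\big)^2\Big]^{1/2}.
\label{Phi}
\end{equation}
Inserting this in Eq.~(\ref{q}) gives
\begin{equation}
q\le\tfrac23\,\Delta\,\Phi .
\label{qbound}
\end{equation}
A narrow structure such as the $f_0(980)$ raises $\omega$, but this costs only a logarithm.

As an example take $\Lambda=1$ GeV$^2$, near which the measured isoscalar phase reaches $\pi$, and $m=0.1396$ GeV. Allow {\it every} nondecreasing resonant phase obeying Eq.~(\ref{rise}) with $w=0.25$ GeV$^2$. Near 1 GeV this permits a rise of $90^\circ$ within about 30 MeV. By Eqs.~(\ref{Deltamax}) and (\ref{omega}), $\Delta\le0.326$ GeV$^2$ and we may use $\omega=20$ GeV$^{-2}$. Evaluating the formulas gives:
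\begin{center}
\begin{tabular}{ccccc}
\hline
parent & $M$ (GeV) & $\tau$ (GeV$^2$) & $\Phi$ (GeV$^{-2}$) & $q$\\
\hline
$D^+$ & 1.8697 & 1.458 & $\le4.15$ & $\le0.91$\\
$B^+$ & 5.279 & 25.35 & $\le0.339$ & $\le0.074$\\
\hline
\end{tabular}
\end{center}
For the $D$ this proves uniqueness and convergence, although the worst case rate is slow. For the $B$, Eq.~(\ref{main}) shows that the Omn\`es factor is in error by at most $15\%$, and the factor $F^{(1)}$ by at most $1.1\%$. For a particular phase, Eq.~(\ref{q}) gives a sharper value of $q$.

The rho and the isospin two wave can be included in the same way. In terms of Legendre functions, $P_l=(2/\kappa)Q_l(\zeta-i0)$ for $l=0,1$, with $\zeta=-(x+y)/\kappa$. For $|\zeta|>1$ the series in $1/\zeta$ show that $|\zeta Q_1|\le|Q_0|$. For $|\zeta|<1$, with $A={\rm artanh}\,\zeta$,
\[
|Q_0|^2-|Q_1|^2=(1-\zeta^2)(A^2+\pi^2/4)+2\zeta A-1\ge0,
\]
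because $\zeta A\ge\zeta^2$. By Eq.~(\ref{geom}), $\kappa\max(1,|\zeta|)=x+|y|\ge\tau$. Hence
\begin{equation}
|P_1|/\kappa\le\varphi/\tau .
\end{equation}
An extra factor $s-u'$ in the average changes $P_0$ into $(2s+t-\Sigma)P_0-1$, and $P_1$ into $(2s+t-\Sigma)P_1$. Here $|2s+t-\Sigma|\le\Sigma$ and $1\le\tau\varphi/\pi$. So every kernel in Eq.~(\ref{KT}) is bounded by a constant times $\varphi$.

Let $Y_I=\|\Omega_I\|\,\|b_I\|$, with an additional factor $\Sigma$ for $I=1$, and use a common $\omega$ for the three channels. The Schwarz inequality gives
\[
\frac1\pi\int_J\varphi\,|b_I\sin\delta_I|\,dt\le\Phi\,\|\Omega_I\|\,\|b_I\|,
\]
and the sum rule gives $\|\Omega_I\|\,\|U_Ih_I\|\le\Delta_I\sup|h_I|$. The linear part of one iteration therefore replaces $Y_I$ by at most $\Phi\Delta_I\sum_{I'}R_{II'}Y_{I'}$, where
\begin{equation}
R=\begin{pmatrix}2/3&4\gamma/3&20/9\\3\lambda&3\lambda&5\lambda\\1&\gamma&1/3\end{pmatrix},
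\qquad \lambda=\frac\Sigma\tau,\qquad \gamma=1+\frac1{\pi\lambda}.
\end{equation}
For any positive weights $v_I$, its norm with respect to $\max_I Y_I/v_I$ is at most
\begin{equation}
q_3=\Phi\,\max_I\frac{\Delta_I\,(Rv)_I}{v_I}.
\end{equation}
The polynomials $p_I$ affect only the inhomogeneous term. Thus {\it if $q_3<1$, the full system (\ref{KT}) has exactly one solution for every choice of the polynomials, of any degree. The iteration converges to it at least as fast as $q_3^{\,n}$.}

For the $B$, let $\delta_0$ and $\delta_1$ be any phases in the class used above. Let $\delta_2$ be repulsive, with $|\delta_2|\le30^\circ$ and the same $\omega$, so that $\Delta_2\le0.154$ GeV$^2$. We have $\lambda\le1.11$ and $\gamma\le1.29$. For $v=(1,2.4,0.4)$ the three ratios are below $1.86$, $1.85$ and $1.63$ GeV$^2$. Hence $q_3\le0.64$.

Could a much better bound hold for the sigma? Let $M\to\infty$ with the phase fixed. Then $t'=M^2(1+\beta z)/2+O(1)$ and, uniformly on $J\times J$,
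\begin{equation}
P_0=-\frac{L(s)}{M^2}+O(M^{-4}),\qquad L(s)=\frac1\beta\ln\frac{1+\beta}{1-\beta}.
\end{equation}
The orthogonality noted after Eq.~(\ref{sumrule}) gives $\pi^{-1}\int_Jb\sin\delta\,dt=\alpha$ exactly. Hence $Kb=-2\alpha L/(3M^2)+O(M^{-4})$, and in norm
\begin{equation}
F=\alpha\,\Omega\,\Big[1-\frac{2}{3M^2}\,C[NL]\Big]+O(M^{-4}).
\label{asym}
\end{equation}
Both $q$ and $\|Kb\|/|\alpha|$ equal $2\|L\|/(3M^2)+O(M^{-4})$. So the second inequality in Eq.~(\ref{bbound}) becomes an equality at leading order. The expansion (\ref{asym}) requires $M\gg\Lambda/m$; at the physical masses one should use Eq.~(\ref{iter}).

The same limit shows how the customary iteration can fail. It is usual to subtract the integral in Eq.~(\ref{MO}) at $s=0$. Three subtractions replace $C[Nh]$ by
\[
C[Nh]-\sum_{k=0}^2c_k(h)\,s^k,\qquad c_k(h)=\frac1\pi\int_J\frac{Nh}{s^{k+1}}\,ds .
\]
This only relabels a quadratic polynomial $p$, so the space of solutions is unchanged. But $\langle t'^2\Omega\rangle=-M^2/2+O(1)$, while the other averages stay bounded. The linear part of one iteration now sends $h$ to the constant $M^2c_2(h)/3$, up to an operator of norm $O(1)$. Since $c_2(1)>0$, it has an eigenvalue $M^2c_2(1)/3+O(1)$.

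The subtracted iteration therefore diverges at large $M$ for generic input, just where the unsubtracted one converges fastest. In this example the divergence is entirely due to the way the polynomial is fixed. The trend with mass and number of subtractions reported in \cite{NK} may have the same origin.

\section{Arbitrary decay mass}

A weaker statement holds without the condition (\ref{heavy}) and without the ranges (\ref{types}). Keep one or both S waves. Let their phases be H\"older continuous, zero at threshold, and equal to any nonnegative multiple of $\pi$ above $\Lambda$. Fix $1<r<2$. We shall show that {\it for all $M>3m$ outside a bounded set of measure zero, the KT equations have exactly one solution with discontinuities in $L^r(J)$ for each choice of the polynomials.} The method is borrowed from scattering theory \cite{RS}.

Let $W=M^2$ be complex. The end points $t_\pm$ are the roots of
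\[
st(\Sigma-s-t)=m^2(W-m^2)^2 .
\]
As an equation for $W$ this has discriminant $st(s-4m^2)(t-4m^2)$. So for ${\rm Im}\,W>0$ and $s\in J$, neither root lies on the ray $[4m^2,\infty)$. The KT path for the angular average avoids that ray \cite{BK}, which gives
\begin{equation}
P_0(s,t)=\frac{\ln(t-t_-)-\ln(t-t_+)}{t_+-t_-}
\end{equation}
with principal logarithms. This is symmetric in $t_\pm$ and hence analytic for ${\rm Im}\,W>0$.

Let $r'=r/(r-1)$. Locally uniformly in $W$, the $L^{r'}(dt)$ norm of $P_0$ is at most a constant over $|\kappa(s)|$. Near a real point $W_0>9m^2$ the zeros of $\kappa^2$ in $s$ are simple, so $|\kappa|^{-r}$ is uniformly integrable. For almost every $s$ the roots are analytic near $W_0$. A root which reaches the ray at $W_0$ approaches it from one definite side, since it cannot cross it. The logarithms are therefore continuous in $L^{r'}(dt)$ up to the real axis.

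By Vitali's convergence theorem, $P_0$ is then continuous up to $W_0$ in the norm $L^r(ds;L^{r'}(dt))$. This norm dominates the operator norm on $L^r$, and finite rank kernels are dense in it. Also $U$ is bounded on $L^r$, by the theorem of M.~Riesz on the Hilbert transform. So the equations for $\rho=b\sin\delta$ take the form
\[
\big(1-{\cal K}(W)\big)\rho=\rho_0 .
\]
Here ${\cal K}$ is compact, analytic in the upper half plane, and norm continuous up to the real axis above $9m^2$.

For large real $W$ we found $P_0=O(1/W)$, so $1-{\cal K}$ is invertible there and nearby. By the analytic Fredholm theorem it is invertible in the upper half plane except at isolated points. Near any $W_0$, write ${\cal K}$ as a fixed finite rank operator plus one of norm less than one. Invertibility is then equivalent to the nonvanishing of a finite determinant. This determinant is analytic in a half disc, continuous up to its boundary, and not identically zero. The boundary zeros of such a function have measure zero, which proves the statement.

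In conclusion, the sigma rescattering factor can be extended to include the third pion to all orders, with the error bound (\ref{main}) at each order. The results apply to the chiral phase of Ref.~\cite{S}, once it is guided to $\pi$, and equally to measured phases in the class (\ref{types}). They concern the elastic KT equations with finite $\Lambda$, and do not bound the effects of inelastic channels or higher waves. Our estimate is too weak to prove convergence of the three channel system at the $D$ mass, and we have not treated unequal masses as in $D\to\bar K\pi\pi$. We also do not know whether any exceptional masses actually occur.

\end{document}
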